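\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\sm}{\smallsetminus}
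\renewcommand{\emptyset}{\varnothing}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CH}{CH}

\title{Geometry of the simplex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babson, Gunnells and Scott gave a presentation of the rational
cohomology ring of the space of complete tetrahedra. We prove the
presentation over $\Z$, and for the Chow ring. We extend it to a
family of normal crossings compactifications of the space of simplices
with $n\le5$ vertices in any projective space. The result for this
family fails for every $n\ge6$. For $n\ge9$, every smooth
compactification on which the faces remain defined has odd cohomology.
\end{abstract}

\maketitle

\section{Introduction}

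This article concerns the intersection theory of simplices in
projective space. A basis $v_1,\dots,v_n$ of $\C^n$ determines a
simplex in $\PP^{n-1}$, whose faces are the subspaces
$F_I=\langle v_i\mid i\in I\rangle$ for $I\subset[n]=\{1,\dots,n\}$.
Let $X^\circ\subset\prod_I\Gr(|I|,n)$ be the variety of these
simplices, and let $X$ be its closure. For enumerative purposes one
wants a smooth compactification of $X^\circ$ that maps to $X$, respects
the symmetries, has a normal crossings boundary, and has a cohomology
ring that can be written down.

For triangles the subject goes back to Schubert, and intersection rings
were computed in \cite{CF,FM}. For tetrahedra, Babson, Gunnells and
Scott constructed a smooth compactification $\tilde X$ in \cite{BGS1}.
In \cite{BGS2} they showed that its boundary has normal crossings and
presented $H^*(\tilde X;\Q)$ in terms of divisors. Their proof uses
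point counts and a machine computation. It leaves the integral ring
undetermined, and it does not address simplices with more vertices.

Our compactifications are indexed by fans. Let $N$ be the lattice of
functions $\nu\colon2^{[n]}\to\Z$ with $\nu(\emptyset)=0$, modulo
additive functions. We write $Ii$ for $I\cup\{i\}$. An \emph{edge} is a
pair $\alpha=\{Ii,Ij\}$ with $i\ne j$ outside $I$. It defines a linear
form
\[
\ell_\alpha(\nu)=\nu(I)+\nu(Iij)-\nu(Ii)-\nu(Ij).
\]
A family of bases over $\C((t))$ gives an element of $N$, namely the
order in $t$ of $\bigwedge_{i\in I}v_i$ as a function of $I$. Let
$\cT_n\subset N_\R$ be the closure of the set of positive multiples of
these elements. This set is known: up to sign, it is the submodular
part of the tropical flag variety \cite{ARVY}. For $n\le5$ it consists
of the negatives of the $M^\natural$-concave functions
\cite{ARVY,BEZ}, although we shall not use this.

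To each unimodular fan $\Sigma$ with support $\cT_n$ we attach a
$\GL_n$-equivariant compactification $X_\Sigma\to X$ of $X^\circ$. It
has a divisor $D_\rho$ for each ray $\rho$ and a stratum $X_\sigma$ for
each cone $\sigma$. We write $\nu_\rho$ for the primitive generator of
$\rho$.

\begin{thmA}
Let $2\le n\le5$. Then $X_\Sigma$ is smooth, and its boundary
$\bigcup D_\rho$ has simple normal crossings. Every stratum $X_\sigma$
is nonempty and irreducible of codimension $\dim\sigma$. One can choose
$\Sigma$ so that $X_\Sigma$ is projective and the action of $S_n$
extends to it.
\end{thmA}

For $r\ge n$, let $X_\Sigma(r)\to\Gr(n,r)$ be the bundle with fiber
$X_\Sigma$ associated to the tautological bundle. It compactifies the
space of simplices with $n$ vertices in $\PP^{r-1}$. Put
$x_\rho=[D_\rho]$, $y_I=-c_1(F_I)$, $y_\emptyset=0$, and
$\theta_k=y_{[k]}-y_{[k-1]}$. Let $h_d$ be the complete symmetric
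polynomial of degree $d$.

\begin{thmB}
Let $2\le n\le5$ and $r\ge n$. The cycle map
$\CH^*(X_\Sigma(r))\to H^*(X_\Sigma(r);\Z)$ is an isomorphism. This
ring is torsion-free, and it is the quotient of $\Z[x_\rho,y_I]$ by the
following relations:
\begin{enumerate}
\item[(i)] $y_I+y_{Iij}-y_{Ii}-y_{Ij}+\sum_\rho\ell_\alpha(\nu_\rho)x_\rho$,
for each edge $\alpha=\{Ii,Ij\}$;
\item[(ii)] $x_{\rho_1}\cdots x_{\rho_k}$, when $\rho_1,\dots,\rho_k$
do not span a cone of $\Sigma$;
\item[(iii)] $x_\rho(y_I-y_J)$, for each edge $\alpha=\{I,J\}$ with
$\ell_\alpha(\nu_\rho)>0$;
\item[(iv)] $h_{r-k+1}(\theta_1,\dots,\theta_k)$, for $1\le k\le n$.
\end{enumerate}
\end{thmB}

The space $\tilde X$ is one of the $X_\Sigma$. Thus the presentation of
\cite{BGS2} holds over $\Z$ (Corollary~\ref{cor:tet}), once one family
of monomials is added to the list (Remark~\ref{rem:missing}). The proof
uses no machine computation.

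One would like such a theorem for all $n$. Our last result shows that
there is none.

\begin{thmC}\hfill
\begin{enumerate}
\item[(i)] Let $n\ge6$. For every $\Sigma$, some stratum $X_\sigma$
fails to be irreducible of codimension $\dim\sigma$. Moreover, there is
a rational ray in $\cT_n$ such that, whenever it is a ray of $\Sigma$
and $X_\Sigma$ is smooth, the classes $x_\rho$ and $y_I$ do not span
$H^2(X_\Sigma;\Q)$.
\item[(ii)] Let $n\ge9$, and let $Y$ be any smooth compactification of
$X^\circ$ such that the inclusion $X^\circ\to X$ extends to $Y$. Then
$H^3(Y;\Q)\ne0$. In particular, the cohomology of $Y$ is not generated
by algebraic classes.
\end{enumerate}
\end{thmC}

For $n=6,7,8$ we do not decide whether some smooth compactification
over $X$ has cohomology generated by divisors, with other generators
and relations.

Our construction combines the local coordinates of \cite{BGS1} with the
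tropical compactifications of Tevelev \cite{Te} and Luxton--Qu
\cite{LQ}. Theorem~A rests on the smoothness and irreducibility of the
initial degenerations of the flag variety of $\C^n$. Corey and Olarte
\cite{CO} proved this for $n\le4$; see also \cite{BOS} for the related
Chow quotient. We show that it holds exactly when $n\le5$. The closest
precedent for Theorem~B, apart from \cite{BGS2}, is Schock's work
\cite{Sc} on quasilinear tropical compactifications, including those of
the space of six lines in the plane. That theory concerns subvarieties
of tori, whereas $X^\circ$ has no nonconstant units. The method of
computing Chow groups from units on strata comes from \cite{FMSS,To}.
The main new point is that, after a suitable choice of vertex depending
on the stratum, forgetting that vertex has complements of hyperplane
arrangements as its fibers.

Section~\ref{s:back} constructs $X_\Sigma$ and describes it locally.
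Section~\ref{s:strat} explains the choice of vertex and proves
Theorem~A. Section~\ref{s:chow} computes Chow groups from the strata,
and Section~\ref{s:ring} deduces Theorem~B and specializes it to
tetrahedra. Theorem~C is proved in Section~\ref{s:more}.

\section{Background}\label{s:back}

In this section $n$ is arbitrary. All varieties are complex.

\subsection{Notation}\label{ss:not}
Let $G=\GL_n$, with diagonal torus $T$ and upper and lower
unitriangular subgroups $U$ and $U^-$. Then $X^\circ=G/T$. If $g\in G$
has columns $v_i$, put $v_I=\bigwedge_{i\in I}v_i$. Let $p_I$ be the
\emph{leading coordinate} of $v_I$, that is, the coefficient of
$e_1\wedge\dots\wedge e_{|I|}$.

Each element of $N$ has a unique representative that vanishes on the
\emph{standard chain} $[1]\subset\dots\subset[n]$. We use this
representative unless we say otherwise. The dual lattice $M$ is
generated by the forms $\epsilon_I(\nu)=\nu(I)$. We shall often use the
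following fact, which says that adjacent transpositions generate $S_n$.
\begin{itemize}
\item[$(*)$] Every maximal chain of subsets is reached from the
standard chain by moves that replace $I\subset Ii\subset Iij$ with
$I\subset Ij\subset Iij$.
\end{itemize}
For example, $(*)$ shows that the $\ell_\alpha$ generate $M$. Hence the
cone
\[
\cC=\{\nu\in N_\R\mid \ell_\alpha(\nu)\ge0\text{ for all }\alpha\}
\]
is strictly convex.

Let $\T=N\otimes\C^*$. It is the quotient of
$\prod_{I\ne\emptyset}\C^*$ by $T$, and we identify it with the
subgroup where the coordinates indexed by the standard chain equal $1$.
Let $W=W_n\subset U$ be the open set where all $p_I\ne0$. The entries
of $g\in U$ above the diagonal are among the $p_I$, so the $p_I$ embed
$W$ as a closed subvariety of $\T$.

The open subset of $G$ where all $p_I\ne0$ is $U^-\times W\times T$.
This has two consequences. First, relabeling the vertices acts on $W$
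by a monomial transformation with signs. Second, since the $p_I$ are
irreducible polynomials, every unit on $W$ is a constant times a
monomial in the $p_I$.

Let $\K$ be the field of Puiseux series in $t$. The valuation of a
vector is the least valuation of its coordinates. The tropical variety
$\trop W\subset N_\R$ is the support of a rational fan, and its
rational points are the vectors $\val p(g)$ for $g\in W(\K)$
\cite{MS}. Scaling rows by powers of $t$ shows that $\trop W$ is
invariant under translation by multiples of
$\kappa(I)=\binom{|I|}2$. Note that $\ell_\alpha(\kappa)=1$ for every
$\alpha$.

\subsection{Local coordinates}
Let $\Omega\subset X$ be the open set where every $F_I$ has nonzero
leading Pl\"ucker coordinate. This is the condition of transversality
to the opposite coordinate flag. That flag has dense $U$-orbit, so the
$U$-translates of $\Omega$ cover $X$.

On $\Omega$, let $s_I$ be the unique vector of $F_I$ whose first $|I|$
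coordinates are $0,\dots,0,1$. Then $F_{Ii}=F_I\oplus\C s_{Ii}$. For
$\alpha=\{Ii,Ij\}$, the character of $\T$ given by $\ell_\alpha$ is
\[
u_\alpha=\frac{p_Ip_{Iij}}{p_{Ii}p_{Ij}}.
\]
Up to sign these are the edge coordinates of \cite[\S4]{BGS1}, and the
next lemma follows that source.

\begin{lemma}\label{lem:edge}
The function $u_\alpha$ is regular on $\Omega$, and
$s_{Ij}-s_{Ii}=\pm u_\alpha s_{Iij}$. On $W$, the coordinates of $s_I$
and of $v_I/p_I$ are polynomials in the $u_\alpha$.
\end{lemma}

\begin{proof}
The difference $s_{Ij}-s_{Ii}$ lies in $F_{Iij}$ and its first $|I|+1$
coordinates vanish. So it is a regular multiple of $s_{Iij}$. On
$X^\circ\cap\Omega$ we have $v_j\equiv\pm(p_{Ij}/p_I)s_{Ij}$ modulo
$F_I$, and likewise with $Ii$ in place of $I$. Reducing modulo $F_{Ii}$
identifies the multiple as $\pm u_\alpha$.

On $W$ we have $s_{[k]}=e_k$, so $(*)$ gives the assertion about $s_I$.
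Finally, $v_I/p_I$ is the wedge product of the $s_J$ along a maximal
chain of nonempty subsets of $I$.
\end{proof}

Thus an arc $g\in W(\K)$ has its limit in $\Omega$ exactly when
$\val p(g)\in\cC$. Any arc in $G$ can be translated so that its limit
in $X$ lies in $\Omega$, and then $\val v_I=\val p_I$. Therefore
\[
\cT_n=\cC\cap\trop W_n .
\]

\subsection{The compactifications}
Let $P\to X$ be the quotient by $T$ of the space of tuples $(w_I)$ with
$0\ne w_I\in\det F_I$. Here $(a_i)\in T$ scales $w_I$ by
$\prod_{i\in I}a_i$. This is a principal $\T$-bundle, and $(v_I)$
defines a $G$-equivariant section over $X^\circ$.

For a fan $\Sigma$, write $\T(\Sigma)$ for the toric variety. Its
orbits are $O_\sigma=\T/\T_\sigma$, where $\T_\sigma$ is the subtorus
corresponding to the span of $\sigma$.

\begin{definition}
Let $\Sigma$ be a rational fan with support in $\cC$. We define
$X_\Sigma$ to be the closure of the above section in
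$P\times^{\T}\T(\Sigma)$. The \emph{stratum} $X_\sigma$ is its
intersection with $P\times^\T O_\sigma=P/\T_\sigma$. If $\Sigma$ is
unimodular, $D_\rho$ is the Cartier divisor cut out by the toric
divisor of $\rho$.
\end{definition}

The standard chain gives an equivariant map from $X_\Sigma$ to the flag
variety. Let $Z$ be its fiber over the coordinate flag, and put
$Z_\sigma=Z\cap X_\sigma$.

\begin{proposition}\label{prop:local}
Let $\overline W$ be the closure of $W$ in $\T(\Sigma)$.
\begin{enumerate}
\item[(i)] The parts of $X_\Sigma$, $Z$ and $Z_\sigma$ over $\Omega$
are $U^-\times\overline W$, $\overline W$ and
$\overline W\cap O_\sigma$, respectively. The open stratum is
$X^\circ$.
\item[(ii)] If $\Sigma$ has support $\cT_n$, then $X_\Sigma$ is
complete.
\item[(iii)] There is a unimodular $\Sigma$ with support $\cT_n$ for
which $X_\Sigma$ is projective and $S_n$ acts on $X_\Sigma$.
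\end{enumerate}
\end{proposition}

\begin{proof}
Over $\Omega$, the leading coordinates trivialize $P$ in a
$U^-$-invariant way, and the section becomes $(p_I)$. We have
$\Omega=U^-\times\Omega_0$, where $\Omega_0$ is the part over the
coordinate flag, and $\Omega_0\cap X^\circ=W$. The characters
$u_\alpha$ are regular on $\T(\Sigma)$. By Lemma~\ref{lem:edge}, the
inclusion $W\to\Omega_0$ therefore extends to $\overline W$. The
closure of $W$ in $\Omega_0\times\T(\Sigma)$ is the graph of this
extension. Since $\overline W\cap\T=W$, this proves (i).

An arc in $X^\circ$ has a limit in $X$, which we may assume lies in
$\Omega$. Then $\val p\in\cT_n$, so the arc has a limit in
$U^-\times\overline W$. This proves (ii).

For (iii), choose an essential $S_n$-stable arrangement of rational
hyperplanes in $N_\R$ such that $\cT_n$ is a union of its cones. The
corresponding toric variety is projective. Take a projective
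$\T\rtimes S_n$-equivariant resolution of it, and let $\Sigma$ consist
of the cones of the resolution that lie in $\cT_n$. Then $X_\Sigma$ is
a complete subvariety of a projective toric bundle over $X$. Relabeling
preserves the section up to signs, which are translations by elements
of $\T$. So it extends to $X_\Sigma$.
\end{proof}

\section{Stratifications and normal crossings}\label{s:strat}

\subsection{Initial degenerations}\label{ss:init}
For $\nu\in N$ put $\tilde p_I=t^{-\nu(I)}p_I$, and let
\[
\cA_\nu=\C[[t]][\tilde p_I^{\,\pm1}]\subset\C((t))\otimes\C[W],
\qquad
\init_\nu W=\operatorname{Spec}\cA_\nu/t\cA_\nu\subset\T .
\]
The scheme $\init_\nu W$ is nonempty exactly when $\nu\in\trop W$, and
then it has pure dimension $\dim W$ \cite{MS}. We use the following
result.

\begin{theorem}[{\cite[\S3]{HK}, \cite[Theorem 1.5]{LQ}}]\label{thm:schon}
Suppose that all initial degenerations of a closed subvariety
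$W\subset\T$ are smooth. Let $\Delta$ be any rational fan with support
$\trop W$. Then the multiplication map
$\T\times\overline W\to\T(\Delta)$ is smooth and surjective. For $\nu$
in the relative interior of $\sigma\in\Delta$, the preimage of
$\overline W\cap O_\sigma$ in $\T$ is $\init_\nu W$.
\end{theorem}

\subsection{Removing a vertex}\label{ss:remove}
We regard a point of $W_n$ as a point of $W_{n-1}$ together with a last
column $z$, where $z_n=1$. For $I\subset[n-1]$ and any $z\in\C^n$, let
$f_I(z)$ be the leading coordinate of $v_I\wedge z$. Thus
$p_{In}=f_I(v_n)$. The linear form $f_I$ involves only
$z_1,\dots,z_{|I|+1}$, and the coefficient of $z_{|I|+1}$ is $p_I$.

For an edge $\{I,J\}$ in $[n-1]$, at every point of $W_{n-1}$,
\begin{equation}\label{eq:diff}
f_I/p_I-f_J/p_J\ \text{ is a nonzero multiple of }\ f_{I\cap J}.
\end{equation}
Indeed, this difference involves only $z_1,\dots,z_{|I|}$ and vanishes
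on $F_{I\cap J}$. It does not vanish on $F_J$, because
$p_{I\cup J}\ne0$.

Let $\cF$ be the set of all the $f_I$ if $n\le4$, and the set of those
with $I\ne\emptyset$ if $n=5$. In both cases $\cF$ has rank $n$.

\begin{lemma}\label{lem:matroid}
For $n\le5$, the rank of each subset of $\cF$ is constant on $W_{n-1}$.
\end{lemma}

\begin{proof}
Only $f_{[n-1]}=z_n$ involves $z_n$. Among the other forms, only those
with $|I|=n-2$ involve $z_{n-1}$, and any two such sets $I$ form an
edge. Eliminating $z_{n-1}$ by \eqref{eq:diff} reduces us to subsets of
$\cF$ consisting of forms with $|I|\le n-3$.

For $n\le3$ there is nothing more to prove. For $n=4$ we have four
pairwise independent forms in two variables. For $n=5$, project
$v_1,\dots,v_4$ to the first three coordinates. Together with $e_3$
they give five points of $\PP^2$, no three collinear. The forms $f_i$
and $f_{ij}$ define the ten lines joining these points. Among any three
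of the lines, two share one of the five points. Hence three lines are
concurrent exactly when they all pass through one of the five points.
\end{proof}

For $n=5$ the form $f_\emptyset$ cannot be included, since
$f_\emptyset,f_{12},f_{34}$ become dependent along a divisor of $W_4$.
We get around this by choosing which vertex to remove.

For $\nu\in N\cap\trop W_n$, let $\nu'$ be its restriction to subsets
of $[n-1]$, and put $\tilde f_I=t^{-\nu(In)}f_I$.

\begin{proposition}\label{prop:vertex}
Let $2\le n\le5$ and $\nu\in N\cap\trop W_n$. After relabeling the
vertices, the following statements hold.
\begin{enumerate}
\item[(i)] The $\cA_{\nu'}$-module generated by all the $\tilde f_I$ is
free, with a basis consisting of $n$ of them.
\item[(ii)] In this basis, the reduction $\bar f_I$ of each
$\tilde f_I$ modulo $t$ is a nonzero linear form at every point of
$\init_{\nu'}W_{n-1}$.
\end{enumerate}
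Consequently $\init_\nu W_n$ is the subscheme of
$\init_{\nu'}W_{n-1}\times\C^n$ where $\bar f_{[n-1]}=1$ and all
$\bar f_I\ne0$. In particular, it is smooth and irreducible.
\end{proposition}

\begin{proof}
We first treat the forms in $\cF$, for an arbitrary labeling. By
Lemma~\ref{lem:matroid}, each maximal minor of $\cF$ is zero or a unit
on $W_{n-1}$. Units are monomials by \ref{ss:not}. So each nonzero
maximal minor of the rescaled forms is a power of $t$ times a unit of
$\cA_{\nu'}$.

Choose $n$ forms whose minor has the least exponent. In this basis,
every maximal minor, and in particular every coefficient, is either
zero or a nonnegative power of $t$ times a unit. Hence the ranks of all
sets of reduced forms from $\cF$ are constant on $\init_{\nu'}W_{n-1}$.
No $\tilde f_I$ has all its coefficients divisible by $t$, since
$\tilde p_{In}$ is a unit of $\cA_\nu$ and $t$ is not. This proves (i)
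and (ii) for $n\le4$.

Let $n=5$. It remains to treat $f_\emptyset$. Let $\mu$ be the
representative of $\nu$ that vanishes on singletons. The identity
$p_{12}f_\emptyset=p_2f_1-p_1f_2$ becomes
\begin{equation}\label{eq:pl}
\tilde p_{12}\tilde f_\emptyset
=t^{\mu(15)-\mu(12)}\tilde p_2\tilde f_1
-t^{\mu(25)-\mu(12)}\tilde p_1\tilde f_2 .
\end{equation}

\emph{Case 1: the $\mu(ij)$ are not all equal.} Some pair where $\mu$
is minimal meets a pair where it is not. So we can label the vertices
with $\mu(12)$ minimal and $\mu(25)>\mu(12)$. Then \eqref{eq:pl} gives
(i). As above, the two exponents cannot both be positive. Thus
$\bar f_\emptyset$ is a unit times $\bar f_1$, which gives (ii).

\emph{Case 2: the $\mu(ij)$ are all equal.} Now \eqref{eq:pl} gives (i)
for every labeling. For (ii), it suffices to find a labeling for which
$\bar f_1$ and $\bar f_2$ are independent at one point, and hence at
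all points.

Call a triple \emph{heavy} if its value under $\mu$ exceeds the minimum
over all triples. We claim that some vertex lies in at most one heavy
triple. Choose $g\in W_5(\K)$ with $\val p(g)=\nu$, and consider the
five points
\[
(a_i,b_i)=(g_{2i}/g_{1i},\,g_{3i}/g_{1i})\in\K^2 .
\]
Then $\mu(ij)=\val(a_i-a_j)$, and $\mu(ijk)$ is the valuation of the
area of the corresponding triangle. Make an affine change of
coordinates that preserves vertical lines and takes a triple that is
not heavy to $(0,0),(1,0),(*,1)$. All five points are then integral.
Their reductions are distinct and not all collinear, and the collinear
triples are exactly the heavy ones.

If four of the reductions are collinear, the fifth is in no heavy
triple. Otherwise any two heavy triples share exactly one element, so
there are at most two of them. The claim follows in both cases.

Relabel so that no triple containing $5$ is heavy, except possibly
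$125$, and choose $g$ as above for this labeling. We construct
$z\in\K^5$ with
\begin{equation}\label{eq:z}
\val f_I(z)\ge\val f_I(v_5)\qquad\text{for all }I\ne\emptyset .
\end{equation}
Take the first three coordinates of $z$ from $t^{\nu(5)-\nu(1)}v_1$,
and put $z_5=0$. Suppose $|I|=1$ or $2$. If $1\in I$, then $f_I(z)=0$.
If $1\notin I$, then
\[
\val\tilde f_I(z)=\mu(I1)-\mu(I5)\ge0,
\]
with equality when $|I|=1$.

Next choose a triple $J\subset[4]$ that maximizes
$\val(f_J(v_5)/p_J)$, and choose $z_4$ so that $f_J(z)=0$. For any
other triple $I\subset[4]$, put $\delta=f_I/p_I-f_J/p_J$. By
\eqref{eq:diff} and the case of pairs,
\[
\val\bigl(f_I(z)/p_I\bigr)=\val\delta(z)\ge\val\delta(v_5)
\ge\val\bigl(f_I(v_5)/p_I\bigr).
\]
This proves \eqref{eq:z}.

The reduction of $z$ is thus a vector in the fiber over a point of
$\init_{\nu'}W_4$, and at this vector $\bar f_1=0$ and $\bar f_2\ne0$.
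Since $\bar f_1$ is a nonzero form, the two forms are independent. This
completes the proof of (i) and (ii).

Finally, the basis in (i) contains $\tilde f_{[n-1]}=z_n$. So $\cA_\nu$
is the polynomial ring over $\cA_{\nu'}$ in the other $n-1$ basis
elements, with the $\tilde f_I$ inverted. The last assertions follow by
induction from the point $W_1$.
\end{proof}

\subsection{The stratification}

\begin{proof}[Proof of Theorem A]
Every $\nu\notin\cC$ is uniquely of the form $\nu_0-c\kappa$ with
$\nu_0\in\partial\cC$ and $c>0$. Adjoin to $\Sigma$ the cones
$\tau-\R_{\ge0}\kappa$, for all $\tau\in\Sigma$ contained in
$\partial\cC$. The result is a fan with support $\trop W$.

Apply Proposition~\ref{prop:vertex} and Theorem~\ref{thm:schon} to this
fan, and restrict to the smooth open subset $\T(\Sigma)$. We find that
$\overline W$ is smooth, that the toric divisors cut out on it a
divisor with simple normal crossings, and that each
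$\overline W\cap O_\sigma$ is nonempty and irreducible of codimension
$\dim\sigma$.

By Proposition~\ref{prop:local}, translates of $U^-\times\overline W$
cover $X_\Sigma$. The connected group $G$ preserves each component of
$X_\sigma$, so every component meets this chart. Hence $X_\sigma$ is
irreducible. The last assertion is Proposition~\ref{prop:local}(iii).
\end{proof}

The same argument with $U$ in place of $G$ shows that $Z$ is smooth,
with normal crossings boundary and irreducible strata $Z_\sigma$.

\section{Chow groups}\label{s:chow}

In this section and the next, $n\le5$ and $\Sigma$ is unimodular with
support $\cT_n$.

\subsection{Tame varieties}
We use Bloch's higher Chow groups $\CH^p(-,1)$. The properties we need
are homotopy invariance, localization, pullback between smooth
varieties, and the identity $\CH^1(S,1)=\mathcal O(S)^*$ for smooth
$S$ \cite{Bl,Le}.

\begin{definition}
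A smooth irreducible quasi-projective variety $S$ is \emph{tame} if
\begin{enumerate}
\item[(T1)] the pullback $\CH_*(Y)\to\CH_*(S\times Y)$ is surjective
for every variety $Y$, and
\item[(T2)] $\CH^p(S,1)=0$ for $p\ge2$.
\end{enumerate}
\end{definition}

A point is tame. Condition (T1) implies that $\CH^p(S)=0$ for $p>0$.

\begin{lemma}\label{lem:tame}
Let $S$ be smooth, irreducible and quasi-projective.
\begin{enumerate}
\item[(i)] A vector bundle or a principal $U$-bundle over $S$ is tame
if and only if $S$ is. It has the same units as $S$.
\item[(ii)] If $S\times\C^*$ is tame, then so is $S$.
\item[(iii)] If $S$ is tame, then so is the complement of finitely many
subbundles of corank one in a vector bundle over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is homotopy invariance. For (ii), restriction to
$S\times\{1\}$ is a left inverse to pullback.

For (iii), note that (T1) passes to nonempty open subsets. Remove the
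subbundles one at a time. At each step we remove from a tame variety
$V$ a hypersurface $H$ that is open in a vector bundle over $S$, and so
satisfies (T1). The exact sequence
\[
\CH^p(V,1)\to\CH^p(V\sm H,1)\to\CH^{p-1}(H)
\]
gives (T2) for $V\sm H$.
\end{proof}

\subsection{The strata are tame}
Fix $\sigma\in\Sigma$ and $\nu\in N$ in its relative interior. Call an
edge $\alpha$ \emph{collapsed} if $\ell_\alpha(\nu)>0$. For all other
edges, $\ell_\alpha$ vanishes on $\sigma$.

Over the coordinate flag, we identify $P$ with the space of tuples
$(w_I)$ satisfying $w_{[k]}=e_1\wedge\dots\wedge e_k$ for all $k$. Let
$S_\nu\subset P$ be the preimage of $Z_\sigma\subset P/\T_\sigma$. It
is a principal $\T_\sigma$-bundle over $Z_\sigma$. It is therefore
smooth and irreducible, and it is $U$-stable and closed in
$\prod_I(\bigwedge^{|I|}\C^n\sm0)$.

By Theorem~\ref{thm:schon}, the part of $S_\nu$ over $\Omega$ is
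$\init_\nu W$. There $w_I$ is the reduction of $t^{-\nu(I)}v_I$, whose
coordinates lie in $\cA_\nu$ by Lemma~\ref{lem:edge}. The same lemma
shows that $F_I=F_J$ on $S_\nu$ for each collapsed edge
$\alpha=\{I,J\}$. We obtain a unit
\[
\varphi_\alpha=w_I/w_J .
\]

\begin{proposition}\label{prop:S}
The variety $S_\nu$ is tame. Its group of units is generated by $\C^*$
and the $\varphi_\alpha$.
\end{proposition}

\begin{proof}
We use induction on $n$, starting with a point for $n=1$.

\emph{Step 1: the statement does not depend on the labeling.}
Consider all $g\in G(\C((t)))$ with $\val v_I=\nu(I)$ for every $I$.
Let $\widehat S$ be the set of their tuples of leading terms
$(t^{-\nu(I)}v_I)|_{t=0}$. This set is $G$-stable, and it does not
change when we add an additive function to $\nu$.

We claim that $S_\nu$ is the subset of $\widehat S$ where
$w_{[k]}=e_1\wedge\dots\wedge e_k$ for all $k$. One inclusion holds
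because the limit of the arc $g$ in $X_\Sigma$ is the class of its
leading term in $P/\T_\sigma$. For the other, use $U$ to move a point
of $S_\nu$ into $\init_\nu W$. It then lifts to an arc by Hensel's
lemma, since $\cA_\nu$ is flat over $\C[[t]]$ with smooth special
fiber. In particular, $S_\nu$ does not depend on $\Sigma$.

Relabeling thus replaces $S_\nu$, up to signs, by the subset
$S'\subset\widehat S$ normalized along another maximal chain. The space
of complete flags equipped with a volume element on each subspace is
$G/U$. Hence
\[
\{(w,h)\in S_\nu\times G\mid hw\in S'\}
\]
is a principal $U$-bundle over $S_\nu$ by $w$, and over $S'$ by $hw$.
The $\varphi_\alpha$ are $G$-invariant, so Lemma~\ref{lem:tame}(i)
applies. We may therefore use the labeling of
Proposition~\ref{prop:vertex}.

\emph{Step 2: a vector bundle.}
Let $S^+\cong S_\nu\times\C^*$ be obtained from $S_\nu$ by multiplying
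all the $w_{In}$, $I\subset[n-1]$, by a common nonzero scalar.
Forgetting these vectors maps the dense subset $\init_\nu W_n$ of
$S_\nu$ into $S_{\nu'}$, and hence maps $S^+$ into $S_{\nu'}$. Let
$\cL$ be the closure of $S^+$ in
\[
S_{\nu'}\times\bigoplus_{I\subset[n-1]}{\textstyle\bigwedge}^{|I|+1}\C^n .
\]
Then $S^+$ is the subset of $\cL$ where all $w_{In}\ne0$.

We claim that $\cL$ is a vector subbundle of rank $n$, and that no
$w_{In}$ vanishes identically on a fiber. By equivariance under the
unitriangular group of $\GL_{n-1}$, it suffices to work over
$\init_{\nu'}W_{n-1}$.

Choose a saturated chain
$I=J_0\subset\dots\subset J_b=[n-1]\subset J_{b+1}=[n]$. Elimination of
coordinates gives
\[
z\equiv\sum_{a=0}^b\frac{f_{J_a}(z)}{p_{J_a}}\,s_{J_{a+1}}\pmod{F_I}.
\]
It follows that, on a dense open subset of $S^+$,
\begin{equation}\label{eq:w}
w_{In}=\sum_{a\,:\,c_a=0}\frac{\bar f_{J_a}}{\tilde p_{J_a}}\;
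w_I\wedge s_{J_{a+1}},
\qquad c_a=\nu(J_an)-\nu(J_a)-\nu(In)+\nu(I).
\end{equation}
Here we have used that $0=c_0\le c_1\le\dots\le c_b$, which holds
because each successive difference is one of the $\ell_\alpha(\nu)$.

By Proposition~\ref{prop:vertex}(i), formula \eqref{eq:w} defines a
linear map on the trivial bundle $\init_{\nu'}W_{n-1}\times\C^n$. The
leading coordinate of $w_{In}$ is $\bar f_I$, so this map is an
embedding of vector bundles. Its image is $\cL$. The claim now follows
from Proposition~\ref{prop:vertex}(ii).

\emph{Step 3: the complement of $S^+$.}
Let $I\subsetneq[n-1]$, choose $j\in[n-1]\sm I$, and consider
$\alpha=\{In,Ij\}$.

If $\alpha$ is collapsed, then $w_{In}=\varphi_\alpha w_{Ij}$ on $\cL$.
Here $\varphi_\alpha$ is a linear form on $\cL$ that is nonzero on
every fiber. So $\{w_{In}=0\}$ is a subbundle of corank one.

If $\alpha$ is not collapsed, take $J_1=Ij$ in \eqref{eq:w}, so that
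$c_1=0$. The vectors $w_I\wedge s_{J_{a+1}}$ are independent. Thus
$w_{In}=0$ forces $\bar f_{J_a}=0$ whenever $c_a=0$, and formula
\eqref{eq:w} for $Ij$ then gives $w_{Ijn}=0$.

By descending induction on $|I|$, the set $\cL\sm S^+$ is the union of
the subbundles defined by these forms $\varphi_\alpha$ and by
$w_{[n]}$. By Lemma~\ref{lem:tame}, both $S^+$ and $S_\nu$ are tame.
Each of these forms cuts out a reduced irreducible divisor of $\cL$. So
every unit on $S^+$ is a monomial in them times a unit from $S_{\nu'}$.
Restricting to $S_\nu$ completes the induction.
\end{proof}

Let $M_\sigma\subset M$ be generated by the $\epsilon_I-\epsilon_J$ for
collapsed edges $\{I,J\}$. Then
\begin{equation}\label{eq:M}
M=M_\sigma+\sigma^\perp .
\end{equation}
Indeed, for each edge $\alpha=\{I,J\}$, the right side contains
$\epsilon_I-\epsilon_J$ or $\ell_\alpha$. By $(*)$ it contains every
$\epsilon_I$.

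\begin{corollary}\label{cor:Z}
The stratum $Z_\sigma$ is tame. Up to constants, its units are the
functions given on $\overline W\cap O_\sigma$ by the characters
$m\in M_\sigma\cap\sigma^\perp$.
\end{corollary}

\begin{proof}
On $\init_\nu W$, the unit $w_I/w_J$ is the character
$\epsilon_I-\epsilon_J$. So the units of $S_\nu$ are, up to constants,
the characters in $M_\sigma$. Those that descend to $Z_\sigma$ are the
ones in $\sigma^\perp$.

By \eqref{eq:M}, every character of $\T_\sigma$ is the weight of a unit
on $S_\nu$. Hence $S_\nu\cong Z_\sigma\times\T_\sigma$, and
Lemma~\ref{lem:tame}(ii) applies.
\end{proof}

\subsection{Chow groups of the fiber}

\begin{proposition}\label{prop:add}
The group $\CH^k(Z)$ is generated by the classes $[\overline Z_\tau]$
with $\dim\tau=k$. The relations are generated by
\begin{equation}\label{eq:add}
\sum_{\rho\not\subset\sigma,\ \sigma+\rho\in\Sigma}
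m(\nu_\rho)\,[\overline Z_{\sigma+\rho}]=0,
\qquad \dim\sigma=k-1,\quad m\in M_\sigma\cap\sigma^\perp .
\end{equation}
Moreover $\CH^*(Z)$ is free, and the cycle map $\CH^*(Z)\to H^*(Z;\Z)$
is an isomorphism.
\end{proposition}

\begin{proof}
Let $Z^j$ be the union of the strata of codimension at least $j$, and
put $d=\dim Z-k$. The group $\CH_d(Z^k)$ is free on the stated
generators. For $j<k$ there is an exact sequence
\[
\bigoplus_{\dim\sigma=j}\CH^{k-j}(Z_\sigma,1)\to\CH_d(Z^{j+1})
\to\CH_d(Z^j)\to\bigoplus_{\dim\sigma=j}\CH^{k-j}(Z_\sigma).
\]
By Corollary~\ref{cor:Z}, the last term vanishes, and so does the first
unless $j=k-1$. When $j=k-1$, the first map takes a unit on $Z_\sigma$
to its divisor on $\overline Z_\sigma$. Since $\overline W$ is
transverse to the torus orbits, the character $m$ has order
$m(\nu_\rho)$ along $Z_{\sigma+\rho}$. This gives \eqref{eq:add}.

By (T1) and localization, the map
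$\CH_*(Z)\otimes\CH_*(Z)\to\CH_*(Z\times Z)$ is surjective. So the
diagonal is a sum of product classes. For a smooth complete variety,
this implies that the Chow groups are free and that the cycle map is an
isomorphism \cite[Theorem 2.1]{ES}.
\end{proof}

\section{Cohomology}\label{s:ring}

Let $R$ be the graded ring presented in Theorem~B.

\subsection{Relations}\label{ss:rel}
By Lemma~\ref{lem:edge}, the natural map of line bundles
$F_{Ii}/F_I\to F_{Iij}/F_{Ij}$ is given locally by $\pm u_\alpha$. Its
divisor is therefore $\sum\ell_\alpha(\nu_\rho)D_\rho$, which gives
(i). The divisors in (ii) have empty intersection. In (iii), the
bundles $F_I$ and $F_J$ agree on $D_\rho$.

Let $\mathbf F$ be the variety of flags
$F_{[1]}\subset\dots\subset F_{[n]}\subset\C^r$. By the projective
bundle formula, its Chow ring and its cohomology ring both equal the
quotient $\Lambda$ of $\Z[\theta_1,\dots,\theta_n]$ by (iv). So we have
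homomorphisms of $\Lambda$-algebras
\begin{equation}\label{eq:maps}
R\longrightarrow\CH^*(X_\Sigma(r))\longrightarrow H^*(X_\Sigma(r);\Z).
\end{equation}

\subsection{Sufficiency of the relations}

\begin{lemma}\label{lem:fiber}
The induced map $\overline R=R/(\theta_1,\dots,\theta_n)\to\CH^*(Z)$ is
an isomorphism.
\end{lemma}

\begin{proof}
In $\overline R$ we have $y_{[k]}=0$. So (i) and $(*)$ give
$y_I=-\sum_\rho\nu_\rho(I)x_\rho$. Put
$x_\sigma=\prod_{\rho\subset\sigma}x_\rho$. If $\alpha$ is collapsed
for $\sigma$, then $\ell_\alpha$ is positive on some ray of $\sigma$.
Hence (iii) implies
\begin{equation}\label{eq:key}
x_\sigma\sum_\rho m(\nu_\rho)x_\rho=0\qquad\text{for all }m\in M_\sigma .
\end{equation}

Let $\rho$ be a ray of $\sigma$. By \eqref{eq:M} and unimodularity,
some $m\in M_\sigma$ equals $1$ on $\nu_\rho$ and vanishes on the other
rays of $\sigma$. Then \eqref{eq:key} and (ii) express $x_\sigma x_\rho$
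as an integer combination of the $x_\tau$. By induction on the degree,
the $x_\tau$ span $\overline R$.

For $m\in M_\sigma\cap\sigma^\perp$, equation \eqref{eq:key} is
relation \eqref{eq:add}. By Proposition~\ref{prop:add}, the assignment
$[\overline Z_\tau]\mapsto x_\tau$ is therefore well defined, and it is
inverse to the given map.
\end{proof}

\begin{proof}[Proof of Theorem B]
The map $X_\Sigma(r)\to\mathbf F$ is a bundle with fiber $Z$ and upper
triangular structure group. Choose homogeneous elements of $R$ that
lift a basis of $\overline R\cong H^*(Z;\Z)$. By induction on the
degree, they generate $R$ as a $\Lambda$-module. By the Leray--Hirsch
theorem, their images form a $\Lambda$-basis of $H^*(X_\Sigma(r);\Z)$.
Thus the composite \eqref{eq:maps} is an isomorphism, and $R$ is
torsion-free.

The bundle is trivial over each Schubert cell of $\mathbf F$. By
localization and Lemma~\ref{lem:fiber}, the products of our elements
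with Schubert classes span $\CH^*(X_\Sigma(r))$. So the first map in
\eqref{eq:maps} is surjective, and both maps are isomorphisms.
\end{proof}

\subsection{Complete tetrahedra}
Let $n=4$ and $\{i,j,k,l\}=[4]$. We use the following facts about the
smooth projective variety $\tilde X$ from \cite[\S\S2, 3 and 5.1]{BGS2}.
\begin{enumerate}
\item[(a)] The boundary has simple normal crossings, with $23$
components $A$, $B$, $A^*$, $C_i$, $C_i^*$, $D_{ij}$, $E_{ij}$. Up to
$S_4$, the minimal strata are the intersections of $A\cap B\cap A^*$
with the six triples in the table below.
\item[(b)] Over $\Omega$, the variety $\tilde X$ has affine coordinates
$u_\alpha$, and homogeneous coordinates
$(u_\alpha)_{\alpha\subset\beta}$ for each face $\beta$ of dimension at
least two of a hypersimplex. The stratum of a point is determined by
which of these coordinates vanish.
\item[(c)] Write lower case letters for the boundary components. The
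divisors of $u_\alpha$ for $\alpha=\{i,j\}$, $\{ij,ik\}$ and
$\{ijk,ijl\}$ are, respectively,
\begin{align*}
L_{ij}&=a+c_k+c_l+d_{ij}+e_{ij},\\
L_{i|jk}&=b+c_i+c_l^*+d_{jk}+e_{jk}+e_{il}+e_{jl}+e_{kl},\\
L^*_{ij}&=a^*+c_i^*+c_j^*+d_{kl}+e_{ij}.
\end{align*}
\end{enumerate}

\begin{proposition}
There is a unimodular fan $\Sigma$ with support $\cT_4$ such that
$\tilde X\cong X_\Sigma$.
\end{proposition}

\begin{proof}
The orders of vanishing of characters along a boundary component $D$
define a vector $\nu_D\in N$. To each stratum attach the cone spanned
by the $\nu_D$ with $D$ containing that stratum.

These cones are unimodular. Indeed, for an element of a maximal cone,
the forms in (c) express the values of the $\ell_\alpha$ in terms of
its six coefficients. Each row of the following table is a
unitriangular system for the five coefficients other than $b$. Any
$L_{i|jk}$ then recovers $b$.
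\[
\begin{array}{c|ccccc}
C_4C_4^*D_{12}&L_{14}&L_{13}&L_{12}&L^*_{13}&L^*_{14}\\
C_3C_4^*D_{12}&L_{13}&L_{14}&L_{12}&L^*_{13}&L^*_{14}\\
C_3C_1^*E_{12}&L_{13}&L_{14}&L_{12}&L^*_{23}&L^*_{13}\\
C_3D_{12}E_{12}&L_{13}&L_{14}&L^*_{13}&L^*_{34}&L_{12}\\
C_1^*D_{34}E_{12}&L_{13}&L_{34}&L_{12}&L^*_{23}&L^*_{13}\\
D_{12}D_{34}E_{12}&L_{13}&L_{34}&L^*_{13}&L^*_{34}&L_{12}
\end{array}
\]

Consider the arcs that tend to a given stratum over $\Omega$. Their
vectors $\val p$ are exactly the rational points in the relative
interior of its cone. By (b), the vector $\val p$ determines the
stratum. So the relative interiors are disjoint, and the cones form a
fan $\Sigma$ with support $\cT_4$.

Near a point over $\Omega$, the characters that are nonnegative on the
corresponding cone have no poles. By Proposition~\ref{prop:local} and
equivariance, the identity of $X^\circ$ thus extends to a morphism
$\tilde X\to X_\Sigma$. It is proper and birational. Both boundaries
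have $23$ components, so no divisor is contracted. Since $X_\Sigma$ is
smooth, the morphism is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:tet}
The ring $\CH^*(\tilde X)=H^*(\tilde X;\Z)$ is torsion-free. It is
generated by the $23$ boundary classes and the $y_I$ with
$1\le|I|\le3$, subject to these relations:
\begin{enumerate}
\item[(i)] $y_{ij}-y_i-y_j+L_{ij}$, \
$y_{ijk}-y_{ij}-y_{ik}+y_i+L_{i|jk}$, \
$y_{ij}-y_{ijk}-y_{ijl}+L^*_{ij}$;
\item[(ii)] $c_ic_j$, $c_i^*c_j^*$, $c_id_{ij}$, $c_i^*d_{ij}$,
$c_ie_{ij}$, $c_i^*e_{jk}$, $d_{ij}d_{ik}$, $d_{ij}e_{ik}$,
$e_{ij}e_{ik}$, $e_{ij}e_{kl}$;
\item[(iii)] the products of $y_i-y_j$ with each term of $L_{ij}$, of
$y_{ij}-y_{ik}$ with each term of $L_{i|jk}$, and of $y_{ijk}-y_{ijl}$
with each term of $L^*_{ij}$;
\item[(iv)] $y_1^2+y_{12}^2+y_{123}^2-y_1y_{12}-y_{12}y_{123}$, \
$y_{12}^3-2y_1y_{12}^2+2y_1^2y_{12}$, \ $y_1^4$.
\end{enumerate}
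\end{corollary}

\begin{proof}
Apply Theorem~B with $n=r=4$, where $y_{1234}=0$. Only (ii) needs
comment. Take a set of components other than $A,B,A^*$ that contains
none of the listed pairs. It has at most one member of each of the
types $C$, $C^*$, $E$, and at most two of type $D$. Two members of type
$D$ exclude both $C$ and $C^*$, and the four types cannot all occur
together. The maximal such sets are therefore the six triples of the
table, up to symmetry.
\end{proof}

\begin{remark}\label{rem:missing}
The monomials $d_{ij}d_{ik}$ are absent from the presentation in the
August 2002 version of \cite{BGS2}, although the tables there show that
these divisors are disjoint. They do not follow from the other
relations.

To see this, set $d_{12}=d_{13}=d_{23}=d$ and all other boundary
classes equal to zero. Put $y_1=y_2=y_3=\eta+d$, $y_4=-3\eta$, and
\[
y_I=\sum_{i\in I}y_i-\binom{|I\cap[3]|}{2}d .
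\]
The remaining relations of degree at most two, including all relabelings
of (iv), become $0$ or $d^2+6\eta^2$. But $d_{12}d_{13}$ becomes $d^2$.
\end{remark}

\section{Simplices with more vertices}\label{s:more}

In this section cohomology has rational coefficients. The variety
$X^\circ$ is an affine space bundle over the flag variety. So
$H^1(X^\circ)=0$, and $H^2(X^\circ)$ has dimension $n-1$ and is spanned
by the $y_I$.

Let $Y$ be a smooth compactification of $X^\circ$ over $X$, of
dimension $d$ and with boundary $\partial Y$. The $y_I$ extend to $Y$.
The exact sequence of the pair $(Y,X^\circ)$ therefore gives
\begin{equation}\label{eq:pair}
b_2(Y)=n-1+\#\{\text{divisorial components of }\partial Y\},
\qquad H_{2d-3}(\partial Y)\hookrightarrow H^3(Y).
\end{equation}

\subsection{Six vertices}

\begin{proposition}\label{prop:six}
For $n\ge6$ there is $\nu\in N\cap\cT_n$ such that $\init_\nu W_n$ is
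disconnected.
\end{proposition}

\begin{proof}
Let $n=6$. Write $V_k$ for the span of the first $k$ rows of $g$, and
suppose that $V_3$ is the row space of $(\mathbf 1_3\mid A)$. The minors
of $A=(a_{ij})$ are the ratios $\pm p_I/p_{123}$ with $|I|=3$. With
indices modulo $3$, put
\[
E_k=\prod_ia_{i,i+k},\qquad E_k'=\prod_ia_{i,k-i},\qquad
\gamma_k=1-E'_k/E_0 .
\]
Then $\det A=\sum E_k-\sum E'_k$ and $\prod E_k=\prod E_k'$. The
difference $E_0-E_k'$ is a diagonal entry times the complementary
minor. So $\gamma_k$ is, up to sign, a character of $\T$.

Let $\cJ=\{14,25,36,\ 456,\ 2346,1345,1256\}$. A plane $V_2\subset V_3$
is given by a nonzero vector of $V_3^*$. The conditions
$p_{14}=p_{25}=p_{36}=0$ are three linear equations on this vector,
with determinant $\pm(E_1-E_2)$. Dually, the last three members of
$\cJ$ correspond to the Pl\"ucker coordinates $15,26,34$ of
$V_4^\perp\subset V_3^\perp$. They give three linear equations with
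determinant $\pm(E_0-E_2)$. Thus $A$ comes from some $g$ with $p_J=0$
for all $J\in\cJ$ if and only if
\begin{equation}\label{eq:E}
E_0=E_1=E_2,\qquad\det A=0 .
\end{equation}
If $E_0\ne0$, these equations give $\sum\gamma_k=0$ and
$\prod(1-\gamma_k)=1$. If also $\gamma_0\gamma_1\ne0$, they imply the
vanishing of
\[
\Phi=\xi+1+\xi^{-1}+\gamma_2,\qquad\text{where }\xi=\gamma_1/\gamma_0 .
\]

Let $\omega$ be a primitive cube root of unity. Take
$a_{ij}=\lambda_{i+j}$ with
\[
(\lambda_0,\lambda_1,\lambda_2)=(1,\ \omega+t,\ \omega^2-t).
\]
Then $E_k=\lambda_0\lambda_1\lambda_2$ and $E_k'=\lambda_k^3$. Since
$\sum\lambda_k=0$, equations \eqref{eq:E} hold. Each
$\gamma_k=\lambda_k(\lambda_1\lambda_2-1)/(\lambda_1\lambda_2)$ has
valuation $1$. Choose a corresponding $g_0\in G(\C((t)))$, and let
$\cJ'\supset\cJ$ index the $p_J$ that vanish at $g_0$.

Let $\mathcal B$ be the ring generated by all the $p_I$ and by the
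$p_I^{-1}$ with $I\notin\cJ'$. At least one coordinate of each size is
inverted, so every point of $\operatorname{Spec}\mathcal B$ comes from
a flag, and hence from $G$. Since $\Phi\in\mathcal B$, the
Nullstellensatz gives an identity
\[
\Phi^q=\sum_{J\in\cJ}b_Jp_J,\qquad b_J\in\mathcal B .
\]
We may assume that every monomial on the right is $T$-invariant.

Perturb $g_0$ by terms of very high order in $t$ to obtain $g$ with all
$p_I(g)\ne0$, and put $\nu=\val p(g)$. The valuations of the $p_I$ with
$I\notin\cJ'$ are unchanged, and the others are as large as we wish.
Hence $\Phi^q$ and $\gamma_2$ lie in $t\cA_\nu$, while $\xi$ is a unit
of $\cA_\nu$. So $\xi^2+\xi+1$ vanishes at every point of
$\init_\nu W$. This scheme is nonempty and is defined over $\Q$, as is
$\xi$. Therefore $\xi$ takes both values $\omega$ and $\omega^2$, and
$\init_\nu W$ is disconnected.

For $n>6$, extend $g$ to a general $n\times n$ matrix and use the same
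identity. Finally, adding a large multiple of $\kappa$ moves $\nu$ into
$\cC$ without changing $\init_\nu W$.
\end{proof}

\begin{proof}[Proof of Theorem C(i)]
Take $\nu$ from Proposition~\ref{prop:six}, and let $\sigma\in\Sigma$
contain it in its relative interior. Then $\init_\nu W$ is a closed
subset, of dimension $\dim W$, of the preimage of
$\overline W\cap O_\sigma$ in $\T$. If $X_\sigma$ were irreducible of
codimension $\dim\sigma$, this preimage would be irreducible of the
same dimension. It would then equal $\init_\nu W$, a contradiction.

For each ray $\rho$, the stratum $X_\rho$ is nonempty and locally
defined by one equation, so it has pure codimension one. If $\nu$ spans
a ray of $\Sigma$, the corresponding stratum is therefore reducible.
When $X_\Sigma$ is smooth, \eqref{eq:pair} now shows that
$b_2(X_\Sigma)$ exceeds $n-1$ plus the number of rays. On the other
hand, the proof of the linear relations in \ref{ss:rel} is valid for
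all $n$. By $(*)$, the $x_\rho$ and $y_I$ span the same space as the
$x_\rho$ and $y_{[1]},\dots,y_{[n-1]}$.
\end{proof}

\subsection{Nine vertices}
Realization spaces of matroids are known to include curves of positive
genus; see for example \cite{BR}. We give an example with nine elements
and show that it is visible on a divisor of $X$ itself.

\begin{lemma}\label{lem:nine}
For $n\ge9$ there are a connected matroid $\mathsf M$ of rank $4$ on
$[n]$ and a curve $\Gamma$ of genus one with the following property.
The realizations of $\mathsf M$, up to projective equivalence, admit a
dominant morphism to $\Gamma$.
\end{lemma}

\begin{proof}
In $\PP^3\supset\C^3$, take the projective frame formed by $(0,0,0)$,
$(1,1,1)$, and the points at infinity of the three axes. Add the points
\[
(a,a,1),\qquad(a,b,b),\qquad(1,0,b),\qquad(0,1,0).
\]
These four points are coplanar exactly when
\[
ab^2-(a^2-2a+2)b+1-a=0 .
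\]
With $u=a-1$, the discriminant in $b$ is $u^4+6u^2+4u+1$. It is
squarefree, since its reduction $f$ modulo $3$ satisfies $f-uf'=1$. So
the equation defines a curve $\Gamma$ of genus one.

Let $\mathsf M$ be the matroid of the nine points at a general point of
$\Gamma$. It has no loops, and the frame is a spanning circuit, so it
is connected.

Given any realization of $\mathsf M$, move the frame to its standard
position. The other four points then lie in $\C^3$. Two points of
$\C^3$ share a coordinate exactly when they are coplanar with the
appropriate two points at infinity. Two coordinates of one point agree
exactly when it is coplanar with $(0,0,0)$, $(1,1,1)$ and the
appropriate point at infinity. These conditions are recorded by
$\mathsf M$. They force the four points to have the displayed form,
with $(a,b)\in\Gamma$.

For $n>9$, repeat one of the points.
\end{proof}

\begin{proof}[Proof of Theorem C(ii)]
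Put $\nu(I)=|I|-\operatorname{rk}_{\mathsf M}(I)$. By a theorem of
Nguyen \cite{Ng} (see also \cite[\S7.2]{SK}), the rank function of a
connected matroid spans an extreme ray of the cone of submodular
functions modulo additive ones. Thus $\nu$ spans an extreme ray $\rho$
of $\cC$.

Let $\Delta$ be the fan of all faces of $\cC$. The $\ell_\alpha$
generate the dual cone, so the $u_\alpha$ define a finite map on
$\T(\Delta)$. By Lemma~\ref{lem:edge} and
Proposition~\ref{prop:local}(i), the map $X_\Delta\to X$ has finite
fibers. The stratum $X_\rho\subset X_\Delta$ is locally defined by one
equation, so each of its components has codimension one.

A point of $X_\rho$ is the limit of an arc with $\val v_I=c\,\nu(I)$
for some $c>0$, after scaling the columns. The lines $F_i$ are spanned
by the vectors $v_i(0)$. Those with $i\in I$ are independent exactly
when $\nu(I)=0$. So the vertices $F_i$ realize $\mathsf M$.

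Every realization arises in this way. Indeed, complete its $4\times n$
matrix to an invertible matrix, and multiply the last $n-4$ rows by
$t$. The resulting arc has $\val v_I=\nu(I)$.

By Lemma~\ref{lem:nine}, some component of $X_\rho$ dominates $\Gamma$,
by a map that depends only on the $F_i$. Hence $X$ has a boundary
divisor with a dominant rational map to $\Gamma$. Some divisorial
component $D$ of $\partial Y$ dominates this divisor. A resolution $D'$
of $D$ then has $H^1(D')\ne0$.

Let $D^\circ\subset D$ be a dense open set that misses the other
components of $\partial Y$, and over which $D'\to D$ is an isomorphism.
The composite
\[
H^1(D')\cong H_{2d-3}(D')\to H_{2d-3}(\partial Y)\to
H^{BM}_{2d-3}(D^\circ)\cong H^1(D^\circ)
\]
is the restriction map, which is injective. So
$H_{2d-3}(\partial Y)\ne0$, and \eqref{eq:pair} gives $H^3(Y)\ne0$.
\end{proof}

\end{document}
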